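\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}

\title{Loop-soups and conformal loop ensembles:\\ A short proof via the SLE restriction formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheffield and Werner proved that the planar Brownian loop-soup of intensity $c$ has a single cluster
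when $c>1$, and that for $c\le 1$ its outermost cluster boundaries satisfy the conformal restriction
axioms and form a CLE$_\kappa$ with $c=(3\kappa-8)(6-\kappa)/2\kappa$. We give a short proof of these
results.

Both phases are read off from the restriction formula for a single chordal SLE. Applied to finitely
many loops, this formula shows at once that clusters stay away from the boundary for all $c\le1$,
including $c=1$. Applied with $\kappa=4$, it shows that a certain bounded monotone function of $c$
decreases at infinite rate on $[1,\infty)$ unless it vanishes. The Markovian characterization of CLE
plays no role in the phase transition or in the axioms. It is needed only to match the ensemble with
the branching SLE definition of CLE$_\kappa$.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Why does the Brownian loop-soup begin to percolate at the largest central charge that an SLE curve can
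have? Werner \cite{W03} proposed that the boundaries of loop-soup clusters are SLE-type loops, and
Sheffield and Werner \cite{SW10} proved this, together with the fact that the critical intensity is
$1$. Their paper was later published as the second part of \cite{SW12}.

Their proof approaches the critical value indirectly. A comparison with fractal percolation gives a
non-trivial threshold $c_0$. The Markovian characterization of conformal loop ensembles (CLE), which is
the first part of \cite{SW12}, then shows that $c_0\le1$ and leads to the relation between $c$ and
$\kappa$. A separate argument shows that $c_0$ is itself subcritical. The last and longest step
excludes $c_0<1$. It explores two superposed loop-soups alternately, and controls the exploration by a
fractional version of the half-plane capacity and a moment estimate for CLE$_\kappa$.

Here we do not introduce $c_0$ at all. Let $\gamma$ be a chordal SLE$_\kappa$ of central charge $c$, let
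$S$ be a set attached to the boundary, and let $L(\gamma,S)$ be the mass of the Brownian loops that
meet both. Consider
\[
 \one_{\{\gamma\cap S=\emptyset\}}\,e^{cL(\gamma,S)} .
\]
Its average over $\gamma$ is a power of a conformal derivative; this is the SLE restriction formula
\cite{LSW}. If $S$ is instead the union of a fixed set $B$ and of the clusters that touch $B$, its
average over the loop-soup is easy to compute too. The first observation of this paper is that when one
keeps only finitely many loops, so that nothing can percolate, the second average is at least
$\one_{\{\gamma\cap B=\emptyset\}}$. This bounds the size of clusters uniformly in the number of loops,
and so proves subcriticality for every $c\le1$. The second observation is that at $c=1$ the same
computation makes the total effect of adding one more loop infinite. A Russo-type formula then proves
percolation for every $c>1$.

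Several ingredients come from earlier work. The closest is the paper of Cai and Gao \cite{CG}, who
proved the identity \eqref{e.identity} below, in greater generality, in order to show that generalized
restriction measures are unique. Their proof takes the subcriticality theorem of \cite{SW12} as an
input, whereas we obtain that theorem from a truncated form of the identity. The weight displayed above
is also integrated against random test sets by Cai \cite{Cai} and Xie \cite{Xie}, again to prove
uniqueness. The idea of producing an SLE by attaching clusters to a restriction sample is from
\cite{W03}; it was carried out by Werner and Wu \cite{WW}, using \cite{SW12}. Finally, our topological
arguments use three ideas of \cite{SW10}: the Markov property of clusters, its use to separate two
clusters, and the absence of cut points. We prove all of these statements in the form that we need.
Lupu's coupling with the Gaussian free field \cite{Lu} gives another explanation of the special role of
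$c=1$, which we do not use.

\subsection{Notation and axioms}

\subsubsection{Loop-soups and their clusters}

Closures are taken in the Riemann sphere $\hat\C$. The unit disc is $\U$, the upper half-plane is $\HH$,
and $[-\infty,0]$ is the closed arc of $\partial\HH$ that contains the negative numbers.

As in \cite{SW10}, each Brownian loop is replaced by its outer boundary, which is a simple loop. Thus
$\mu$ denotes the measure on simple loops obtained in this way from
\[
 \int_\C d^2z\int_0^\infty\frac{dt}{4\pi t^2}\,P_{z,t},
\]
where $P_{z,t}$ is the law of the Brownian bridge of duration $t$ from $z$ to $z$. This is one half of
the measure on oriented loops of \cite{LW}. It is the normalization in which the intensity is the
central charge. We use the following properties \cite{LW,W08}. A conformal bijection between two planar
domains, simply connected or not, maps the restriction of $\mu$ to loops in the first onto its
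restriction to loops in the second. The loops of diameter at least $\eps$ in a bounded set have finite
mass. Hence the mass $L(A,A')$ of the loops in $\HH$ that meet both $A$ and $A'$ is finite when $A$ and
$A'$ are disjoint compact subsets of $\ol\HH$. Lastly, a Brownian loop can follow a circle closely, so
that by scaling, for each $x\in\HH$,
\begin{equation}\label{e.scales}
 \mu\bigl(\ell\subset\HH:\ \ell\text{ surrounds the closed disc of radius }\diam(\ell)/10
 \text{ centered at }x\bigr)=\infty .
\end{equation}

The \emph{loop-soup} of intensity $c$ is the Poisson point process of intensity $c\mu$. Its loops that
lie in a domain $D$ form the loop-soup in $D$, denoted by $\Gamma$ when $D$ is clear. We will use the
Mecke formula \cite[Theorem 4.1]{LP}: if $\Pi$ is a Poisson process of diffuse intensity $m$ and
$f\ge0$, then $\E\sum_{x\in\Pi}f(x,\Pi\setminus\{x\})=\int\E f(x,\Pi)\,m(dx)$.

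A \emph{chain} is a finite sequence of loops of $\Gamma$ in which consecutive loops intersect. Two loops
are in the same \emph{cluster} if some chain contains both. We identify chains and clusters with the
unions of their loops. The \emph{filling} $F(C)$ of a bounded cluster $C$ is the union of $\ol C$ and of
the bounded components of $\C\setminus\ol C$. We call $C$ \emph{outermost} if it is not contained in the
filling of another cluster, and we write $\ol\Gamma$ for the family of the sets $\partial F(C)$ with $C$
outermost.

A loop is \emph{joined} to a compact set $A$ if it belongs to a chain that meets $A$. We write $\wt A$
for the closure of the union of $A$ and of all loops joined to $A$.

\subsubsection{Conformal restriction axioms}

Consider a random non-empty family of disjoint and non-nested simple loops in $\U$, of which only
finitely many have diameter larger than any given $\eps>0$. It satisfies the \emph{conformal restriction
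axioms} of \cite{SW10,SW12} if it has the following two properties.
\begin{enumerate}
\item Its law is preserved by the conformal automorphisms of $\U$. One can then transport it to a law
$P_D$ in any simply connected domain $D\ne\C$. For a disjoint union $D$ of such domains, $P_D$ is the
product law.
\item Let $U\subset\U$ be a simply connected domain. Delete from $U$ each loop that is not contained in
$U$, together with its interior, and call the remaining set $U^*$. Given $U^*$, the loops contained in
$U$ have law $P_{U^*}$.
\end{enumerate}

\subsubsection{The SLE restriction formula}

Call a compact set $S\subset\ol\HH$ \emph{attached} if $S\cup(0,\infty)$ is connected, and
\emph{admissible} if it is also disjoint from $[-\infty,0]$. For admissible $S$, let $H_S$ be the
unbounded component of $\HH\setminus S$, and let $\Phi_S:H_S\to\HH$ be the conformal map with
$\Phi_S(0)=0$ and $\Phi_S(z)/z\to1$ at infinity. By reflection, $\Phi_S$ extends conformally across
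$[-\infty,0]$ and maps this arc onto itself. We put
\[
 q(S)=\Phi_S'(0)\in(0,1]\ \text{ if $S$ is admissible},\qquad q(S)=0\ \text{ for other attached $S$}.
\]

For $\kappa\in[8/3,4]$, let $\gamma$ be a chordal SLE$_\kappa$ in $\HH$ from $0$ to $\infty$. It is a
simple curve that meets $\partial\HH$ only at its endpoints \cite{RS}, and we view it as a compact set
containing them. Set
\[
 c(\kappa)=\frac{(3\kappa-8)(6-\kappa)}{2\kappa},\qquad h=\frac{6-\kappa}{2\kappa}.
\]
The function $c(\kappa)$ is an increasing bijection from $(8/3,4]$ onto $(0,1]$. The restriction formula
says that for every attached $S$,
\begin{equation}\label{e.sle}
 \E\bigl[\one_{\{\gamma\cap S=\emptyset\}}\,e^{c(\kappa)L(\gamma,S)}\bigr]=q(S)^h .
\end{equation}
It comes from the local martingale of \cite[Proposition 5.3]{LSW} and from \cite{LW}; see
\cite[Lemma 2.2]{PW} for the statement for all $\kappa\le4$. Its proof is by stochastic calculus and
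does not involve clusters. (Both sides vanish if $S$ is not admissible. Since $\gamma$ and $S$ are
connected to $\partial\HH$, a Brownian loop meets them exactly when its outer boundary does.) For
$\kappa=8/3$ the formula reads $\P(\gamma\cap S=\emptyset)=q(S)^{5/8}$, so $q(S)$ decreases when $H_S$
decreases.

If $\gamma$ avoids an attached set $S$, then $S$ lies to the right of $\gamma$. Schramm's formula
\cite{Sc} for the probability that a point lies to the right of $\gamma$ therefore gives, for each
$z\in S\cap\HH$,
\begin{equation}\label{e.schramm}
 \P(\gamma\cap S=\emptyset)\le
 \begin{cases}
 \cos^2(\tfrac12\arg z)&\text{if }\kappa=8/3,\\
 1-\tfrac1\pi\arg z&\text{if }\kappa=4.
 \end{cases}
\end{equation}

\subsection{Main results}

We prove the two main theorems of \cite{SW10}. In both, $\Gamma$ is the loop-soup of intensity $c$ in
$\U$.

\begin{theorem}\label{t.axioms}
For $0<c\le1$, the family $\ol\Gamma$ almost surely consists of countably many disjoint simple loops,
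and it satisfies the conformal restriction axioms. For $c>1$, almost surely all loops of $\Gamma$ belong
to the same cluster.
\end{theorem}

\begin{theorem}\label{t.kappa}
For $0<c\le1$, the family $\ol\Gamma$ is a CLE$_\kappa$, where $\kappa\in(8/3,4]$ solves $c(\kappa)=c$.
\end{theorem}

Here CLE$_\kappa$ is the ensemble defined in \cite{Sh} by branching SLE$_{\kappa,\kappa-6}$. To connect
with this definition we quote, as \cite{SW10} does, the \emph{Markovian characterization}
\cite[Theorem 1.4]{SW12}: a family that satisfies the axioms is a CLE$_{\kappa'}$ for some
$\kappa'\in(8/3,4]$. This conditional statement is proved in the first part of \cite{SW12}, without
loop-soups, and we do not reprove it. Together with the two theorems, it gives:

\begin{corollary}
A random family of loops satisfies the conformal restriction axioms if and only if it is a CLE$_\kappa$
with $\kappa\in(8/3,4]$.
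\end{corollary}

Section \ref{s.sub} proves the first half of Theorem \ref{t.axioms}, and Section \ref{s.kappa} proves
Theorem \ref{t.kappa}. Section \ref{s.super}, which is independent of Section \ref{s.kappa}, treats
$c>1$. The only SLE results used for Theorem \ref{t.axioms} are those recalled above. Theorem
\ref{t.kappa} also uses the existence of one-sided restriction measures, the dimension of SLE and, in
the last paragraph of its proof, the Markovian characterization. No result of \cite{SW10} is assumed.

\section{Loop-soup clusters when $c\le1$}\label{s.sub}

This section is devoted to the following statement.

\begin{proposition}\label{p.axioms}
If $0<c\le1$, then $\ol\Gamma$ satisfies the conformal restriction axioms.
\end{proposition}

The main step is Lemma \ref{l.compact}. What comes after it is plane topology and the Markov property.

\subsection{Two standard facts}

The two lemmas of this subsection hold for all $c>0$.

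\begin{lemma}\label{l.cross}
Fix a set $S$. Then $\mu$-almost every loop that meets $\ol S$ has points of $S$ on both of its sides.
In particular, if $S$ is connected, almost every loop that meets $\ol S$ meets $S$.
\end{lemma}

\begin{proof}
If the outer boundary of a Brownian bridge meets $\ol S$, then the bridge hits $\ol S$ before its final
time. By the strong Markov property, it then immediately disconnects the first hitting point from
infinity. So the interior of the outer boundary contains a point of $\ol S$, hence a point of $S$. For
the exterior, note that each loop surrounds a point $z_0$ with rational coordinates, and that the map
$z\mapsto1/(z-z_0)$ preserves $\mu$ and exchanges the two sides of such a loop.
\end{proof}

\begin{lemma}\label{l.markov}
Let $\Gamma$ be the loop-soup in a domain $D$, and let $A\subset\hat\C$ be compact and connected. Given
the loops joined to $A$, the other loops form independent loop-soups in the components of
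$D\setminus\wt A$.
\end{lemma}

\begin{proof}
Put $V_0=A$, and let $V_{n+1}$ be the union of $V_n$ and of the loops that meet $V_n$. A Poisson process
has independent restrictions to disjoint sets. So, by induction, given the loops that meet $V_n$, the
other loops form a Poisson process whose intensity is $c\mu$ restricted to the loops in $D\setminus V_n$.
Letting $n\to\infty$ in the conditional Laplace functional gives the same statement for
$V=\bigcup_nV_n$. The set $V$ is connected and $\ol V=\wt A$. By Lemma \ref{l.cross}, almost every loop
that avoids $V$ avoids $\wt A$.
\end{proof}

\subsection{Clusters stay away from the boundary}

Until the end of Section \ref{s.kappa}, we fix $c\in(0,1]$ and the corresponding $\kappa$ and $h$. Let
$\Gamma$ be the loop-soup in $\HH$, and let $\gamma$ be an independent SLE$_\kappa$. If $\cL$ is a
measurable set of loops in $\HH$, we write $\wt B_\cL$ and $L_\cL$ for the versions of $\wt B$ and $L$
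in which only the loops of $\cL$ are allowed. We write $\wt B^\gamma$ for the version of $\wt B$ in
which only the loops that avoid $\gamma$ are allowed.

\begin{lemma}\label{l.key}
For every attached set $B$,
\begin{equation}\label{e.upper}
 \E\bigl[q(\wt B)^h\bigr]=\P(\gamma\cap\wt B^\gamma=\emptyset)\le\P(\gamma\cap B=\emptyset).
\end{equation}
On the other hand, if $\mu(\cL)<\infty$, then
\begin{equation}\label{e.lower}
 \E\bigl[q(\wt B_\cL)^h\bigr]\ge\P(\gamma\cap B=\emptyset).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cL$ be arbitrary for the moment, and condition on $\gamma$. Let $V$ be the union of $B$ and of the
loops joined to $B$ by chains of loops of $\cL$ that avoid $\gamma$. The set $\wt B_\cL$ avoids $\gamma$
if and only if
\begin{itemize}
\item $\ol V$ avoids $\gamma$, and
\item no loop of $\Gamma\cap\cL$ meets both $\gamma$ and $V$.
\end{itemize}
In that case $\wt B_\cL=\ol V$. The loops that meet $\gamma$ are independent of $V$, so the second
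condition has conditional probability $\exp(-cL_\cL(\gamma,V))$ given $V$. By Lemma \ref{l.cross},
applied to the connected set $V\cup\partial\HH$, we have $L_\cL(\gamma,V)=L_\cL(\gamma,\ol V)$. This
mass is finite under the first condition. The two exponential factors therefore cancel, and
\begin{equation}\label{e.cancel}
 \E\bigl[\one_{\{\gamma\cap\wt B_\cL=\emptyset\}}\,e^{cL_\cL(\gamma,\wt B_\cL)}\bigr]
 =\P(\gamma\cap\ol V=\emptyset).
\end{equation}
Now compute the left-hand side by averaging over $\gamma$ first. If $\cL$ is the set of all loops in
$\HH$, it equals $\E[q(\wt B)^h]$ by \eqref{e.sle}, and we get \eqref{e.upper}. In general it is at most
$\E[q(\wt B_\cL)^h]$, because $L_\cL\le L$ and $c>0$. If $\mu(\cL)<\infty$, then $V$ is the union of $B$
and of finitely many loops that avoid $\gamma$. The right-hand side of \eqref{e.cancel} is then
$\P(\gamma\cap B=\emptyset)$, and we get \eqref{e.lower}.
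\end{proof}

\begin{lemma}\label{l.compact}
Consider the loop-soup in a simply connected domain $D\ne\C$. Almost surely, $\wt K\subset D$ for every
compact set $K\subset D$.
\end{lemma}

\begin{proof}
It suffices to treat $D=\HH$ and a fixed $K$. By \eqref{e.sle} and \eqref{e.schramm} with $\kappa=8/3$,
there is $\delta>0$ such that $q(S)^h\le1-\delta$ for every attached set $S$ that meets $K$. Hence
\eqref{e.lower} gives
\[
 \delta\,\P(\wt B_\cL\cap K\ne\emptyset)\le\P(\gamma\cap B\ne\emptyset)
\]
whenever $\mu(\cL)<\infty$. Let $\cL$ increase to the set of all loops in $\HH$. Since chains are finite,
\[
 \delta\,\P(\text{some chain meets both $B$ and $K$})\le\P(\gamma\cap B\ne\emptyset).
\]
Take for $B$ the closed $r$-neighborhood of $[1,2]$ in $\ol\HH$. As $\gamma$ is closed and avoids
$[1,2]$, the right-hand side tends to $0$ with $r$. But if $\wt K$ meets $[1,2]$, the event on the left
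holds for every $r$. So $\wt K$ almost surely avoids $[1,2]$. Finitely many M\"obius images of $[1,2]$
cover $\partial\HH$, and the lemma follows by conformal invariance.
\end{proof}

\subsection{Cluster boundaries and the axioms}

We return to the loop-soup $\Gamma$ in $\U$, viewed as part of the loop-soup in the whole plane. By
Lemma \ref{l.compact}, the closure of each cluster is contained in $\U$.

\begin{lemma}\label{l.large}
Almost surely, for each $\delta>0$ there is $\eps>0$ such that every chain of diameter at least $\delta$
contains a loop of diameter at least $\eps$.
\end{lemma}

\begin{proof}
We may fix $\delta$. Cover $\U$ by finitely many closed discs $K_j$ of radius $\delta/8$, and let $O_j$
be the concentric open discs of radius $\delta/4$. Form $\wt K_j$ using the loop-soup in $O_j$. By Lemma
\ref{l.compact}, there is $\eps>0$ such that each $\wt K_j$ is at distance at least $\eps$ from the
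complement of $O_j$. A chain of diameter at least $\delta$ meets some $K_j$ and is not contained in
$O_j$. Follow it from a loop that meets $K_j$ until the first loop that is not contained in $O_j$. That
loop meets both $\wt K_j$ and the complement of $O_j$.
\end{proof}

It follows that only finitely many clusters have diameter larger than any given $\delta$. We refer to
this as \emph{local finiteness}. It implies that for every compact set $A$,
\begin{equation}\label{e.closed}
 \wt A=A\cup\bigcup_{C:\,C\cap A\ne\emptyset}\ol C,\qquad\text{and hence}\qquad
 \wt A\cap\partial\U=A\cap\partial\U .
\end{equation}

\begin{lemma}\label{l.jordan}
Almost surely, $\partial F(C)$ is a simple loop for every cluster $C$.
\end{lemma}

\begin{proof}
We use two classical theorems \cite[\S50.II and \S61.II]{Ku}. A continuum is locally connected if it is
a finite union of continua of arbitrarily small diameter. Each complementary component of a
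non-degenerate locally connected planar continuum without cut points is bounded by a simple loop. It is
thus enough to check that $\ol C$ is locally connected and has no cut point.

Given $\delta$, take $\eps$ as in Lemma \ref{l.large}, and call a loop large if its diameter is at least
$\eps$ and small otherwise. Decreasing $\eps$, we may assume that $C$ contains a large loop. Cut the
finitely many large loops of $C$ into finitely many arcs of diameter less than $\delta$. Add to each arc
all the chains of small loops that meet it. We obtain finitely many connected sets of diameter at most
$3\delta$ whose union is $C$. Their closures cover $\ol C$, which is therefore locally connected.

By Lemma \ref{l.cross} and the Mecke formula, if two loops of $\Gamma$ intersect, then one has points on
both sides of the other, so they have at least two points in common. Hence $C\setminus\{x\}$ is
connected for every $x$. It is dense in $\ol C\setminus\{x\}$, which is therefore connected too.
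\end{proof}

\begin{lemma}\label{l.separate}
Let $A\subset\hat\C$ be compact and connected. Almost surely, each cluster $C$ that does not meet $A$
lies in a component $O$ of $\U\setminus\wt A$, and $F(C)\subset O$ if $O$ is simply connected. All these
components are simply connected if $A\not\subset\U$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.markov}, $C$ is a cluster of the loop-soup in some component $O$. If $O$ is simply
connected, then $\ol C\subset O$ by Lemma \ref{l.compact}, and so $F(C)\subset O$. If $A\not\subset\U$,
then $\wt A\cup(\hat\C\setminus\U)$ is connected, which gives the last assertion.
\end{proof}

\begin{lemma}\label{l.disjoint}
Almost surely, the fillings of any two distinct clusters are disjoint, or one is contained in the
interior of the other.
\end{lemma}

\begin{proof}
Let $C\ne C'$ be clusters. By the Mecke formula, we may apply Lemma \ref{l.separate} with $A$ a loop
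$\ell$ of $\Gamma$ and with the loop-soup $\Gamma\setminus\{\ell\}$. For $\ell$ in $C$ we have
$\wt A=\ol C$. So $C'$ lies in a component of $\C\setminus\ol C$. If this component is bounded, it is
simply connected and contains $F(C')$, and we are done. The same holds with $C$ and $C'$ exchanged.

In the remaining case, $C\cap F(C')=\emptyset$ and $C'\cap F(C)=\emptyset$. There is then a polygonal
path $A$ with rational vertices that avoids $F(C')$ and goes from outside $\U$ to the interior of a loop
of $C$. Lemma \ref{l.separate} holds simultaneously for all paths with rational vertices, so $F(C')$
avoids $\wt A\supset\ol C$. As $F(C')$ is connected and contains $C'$, it lies in $\C\setminus F(C)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.axioms}]
By Lemma \ref{l.disjoint} and local finiteness, the outermost clusters have disjoint fillings, and every
cluster lies in one of these fillings. With Lemma \ref{l.jordan}, this shows that $\ol\Gamma$ is a
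non-empty locally finite family of disjoint non-nested simple loops in $\U$. A conformal map between
simply connected domains preserves the loop-soup and the fillings of relatively compact sets. This gives
the first axiom, and shows that $P_D$ is the law of $\ol\Gamma$ for the loop-soup in $D$.

Let $U\subset\U$ be a simply connected domain, let $A=\hat\C\setminus U$, and let $\mathcal A$ be the
set of clusters that meet $A$. By Lemma \ref{l.separate}, the filling of any other cluster is contained
in a component of $\U\setminus\wt A$, hence in $U$. If $C\in\mathcal A$, then $\partial F(C)$ meets the
connected set $A$, and the outermost cluster whose filling contains $C$ is also in $\mathcal A$.
Therefore the loops of $\ol\Gamma$ that leave $U$ come exactly from the outermost clusters in
$\mathcal A$, and
\[
 U^*=U\setminus\bigcup_{C\in\mathcal A}F(C).
\]
This set is determined by the loops joined to $A$, and it avoids $\wt A$ by \eqref{e.closed}. A
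component of $\U\setminus\wt A$ meets no $\partial F(C)$ with $C\in\mathcal A$, so it lies either in one
of these fillings or in $U^*$. Thus $U^*$ is a union of such components, and the outermost clusters of
$\Gamma$ that are not in $\mathcal A$ are exactly the outermost clusters of the loop-soups in the
components of $U^*$. Lemma \ref{l.markov} now gives the second axiom.
\end{proof}

\section{From $c$ to $\kappa$}\label{s.kappa}

We work in $\HH$ again. The results of the previous section apply there, with diameters measured in the
spherical metric. They first allow us to turn \eqref{e.upper} into the identity of Cai and Gao
\cite{CG}: for every admissible $B$,
\begin{equation}\label{e.identity}
 \E\bigl[q(\wt B)^h\bigr]=\P(\gamma\cap B=\emptyset).
\end{equation}
Indeed, condition on a curve $\gamma$ that avoids $B$, and let $W_\gamma$ be the component of
$\HH\setminus\gamma$ to its right. The set $\wt B^\gamma$ is formed from the loop-soup in $W_\gamma$.
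This is a Jordan domain, so \eqref{e.closed} holds in it by Carath\'eodory's theorem, and
$\wt B^\gamma$ avoids $\gamma$.

By \cite[Section 8]{LSW}, there is a random compact connected set $K\subset\ol\HH$, the one-sided
restriction sample of exponent $h$, such that $K\cap\partial\HH=[-\infty,0]$, the set $\HH\setminus K$
is connected, and $\P(K\cap B=\emptyset)=q(B)^h$ for every attached $B$. Take $K$ independent of
$\Gamma$. By \eqref{e.closed}, $\wt K$ avoids $(0,\infty)$. Let $W$ be the component of
$\HH\setminus\wt K$ adjacent to $(0,\infty)$, and put $\eta=\partial W\cap\HH$. The first assertion
below is a special case of the theorem of Werner and Wu \cite{WW}.

\begin{proposition}\label{p.arc}
The set $\eta$ has the law of $\gamma\cap\HH$. Almost surely, some non-trivial arc of $\eta$ is
contained in a loop of $\ol\Gamma$.
\end{proposition}

\begin{proof}
Let $B$ be admissible. By Lemma \ref{l.separate}, applied to $K$ and to $B\cup\partial\HH$, a cluster
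meets $K$ or $B$ as soon as its filling does. By \eqref{e.closed}, the events
$\{\wt K\cap B=\emptyset\}$ and $\{K\cap\wt B=\emptyset\}$ therefore agree almost surely: both say that
$K$ avoids $B$ and that no cluster meets both. Hence, by \eqref{e.identity},
\[
 \P(B\cap\HH\subset W)=\P(K\cap\wt B=\emptyset)=\E\bigl[q(\wt B)^h\bigr]=\P(B\cap\HH\subset W_\gamma).
\]
The events $\{B\cap\HH\subset W\}$ are stable under finite intersections. They determine $W$, because a
closed rational disc lies in $W$ if and only if it can be linked to $(0,\infty)$ by a rational polygonal
path in $W$. So $W$ has the law of $W_\gamma$, which proves the first assertion.

Suppose that $\eta\subset K$. Then $W$ is open and closed in $\HH\setminus K$, so $W=\HH\setminus K$,
and this set has a boundary point in $\HH$. Choose such a point as a function of $K$ alone. By
\eqref{e.scales}, some loop of $\Gamma$ almost surely surrounds it. That loop meets both $K$ and
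$\HH\setminus K$, which contradicts $W=\HH\setminus K$.

So $\eta$ almost surely contains a non-trivial compact arc $J$ that avoids $K$. Since $J\subset\wt K$,
it follows from \eqref{e.closed} that $J$ is covered by the fillings of outermost clusters that meet
$K$. These fillings avoid $W$, while $J\subset\partial W$, so $J$ is covered by their boundaries. The
boundaries are disjoint, and by local finiteness only finitely many of them meet both $J$ and $K$. Being
connected, $J$ lies in one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.kappa}]
The trace of SLE$_\kappa$ has Hausdorff dimension $1+\kappa/8$ almost surely \cite{Be}. The dimension of
$\gamma[0,t]$ increases to this value as $t\to\infty$, and by scaling its law does not depend on $t$. So
it equals $1+\kappa/8$ for all $t>0$. By the Markov property at rational times, the same is true of
every non-trivial arc of $\gamma$. Proposition \ref{p.arc} thus shows that some loop of $\ol\Gamma$
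contains an arc of dimension $1+\kappa/8$.

By Proposition \ref{p.axioms} and the Markovian characterization, $\ol\Gamma$ is a CLE$_{\kappa'}$ for
some $\kappa'\in(8/3,4]$. Each loop of a CLE$_{\kappa'}$ is traced during an excursion of an
SLE$_{\kappa',\kappa'-6}$ away from its force point, and from any rational time in the excursion the
curve continues as a chordal SLE$_{\kappa'}$ until it closes the loop \cite{Sh}. Every non-trivial arc
of every loop therefore has dimension $1+\kappa'/8$. Hence $\kappa'=\kappa$.
\end{proof}

\section{Percolation when $c>1$}\label{s.super}

\subsection{Statement and comments}

Let $A$ be a closed half-disc in $\ol\HH$, centered on $(0,\infty)$ and disjoint from $[-\infty,0]$. The
second half of Theorem \ref{t.axioms} will follow from the next statement.

\begin{proposition}\label{p.super}
For the loop-soup of intensity $c>1$ in $\HH$, almost surely $q(\wt A)=0$. In other words, $\wt A$ meets
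$[-\infty,0]$.
\end{proposition}

The idea is to let the intensity increase and to watch $q(\wt A)^{1/4}$. This quantity lies in $[0,1]$
and decreases, so its jumps add up to at most $1$. When a new loop touches $\wt A$, it brings along the
clusters that it meets. Once the intensity has reached $1$, the comparison \eqref{e.upper} with SLE$_4$
bounds the expected relative jump from below by a harmonic measure. We will see that the small loops of
each scale contribute a fixed amount to the integral of this bound, which therefore diverges.

\subsection{An estimate for the loop measure}

Let $S$ be an admissible set that meets $\HH$. Define $u_S=\pi^{-1}\arg\Phi_S$ on $H_S$, and $u_S=0$ on
$\HH\setminus H_S$.

\begin{lemma}\label{l.diverge}
One has $\displaystyle\int\one_{\{\ell\subset\HH,\ \ell\cap S\ne\emptyset\}}\,\max_\ell u_S\
\mu(d\ell)=\infty$.
\end{lemma}

\begin{proof}
Write $u=u_S$. When $z\in H_S$ tends to a point of $\partial H_S\cap\HH$, its image $\Phi_S(z)$
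approaches $\partial\HH$ and stays away from $[-\infty,0]$, so $u(z)\to0$. Thus $u$ is continuous and
non-negative on $\HH$, and harmonic where it is positive. It is therefore subharmonic, and $\nu=\Delta u$
is a positive measure on $\HH$ carried by $S$. We have $\nu\ne0$, since a non-negative harmonic function
that vanishes at one point vanishes everywhere.

For a loop $\ell\subset\HH$ of diameter $d$, let $E_\ell$ be the set of points $x$ such that $\ell$
surrounds the closed disc of radius $d/10$ centered at $x$. Mollify, at scale $d/30$, the indicator
function of the $(d/30)$-neighborhood of $E_\ell$. This gives a smooth function $\varphi\ge0$, supported
inside $\ell$, with $\varphi=1$ on $E_\ell$ and $|\Delta\varphi|\le M/d^2$ for a universal constant $M$.
The area inside $\ell$ is at most $d^2$, so by the maximum principle
\[
 \nu(E_\ell)\le\int\varphi\,d\nu=\int u\,\Delta\varphi\le M\max_\ell u .
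\]
If $\nu(E_\ell)>0$, then $\ell$ surrounds a point of the attached set $S$, and so it meets $S$. The
integral in the lemma is therefore at least
\[
 \frac1M\int_{\ell\subset\HH}\nu(E_\ell)\,\mu(d\ell)
 =\frac1M\int\mu(\ell\subset\HH:\ x\in E_\ell)\,\nu(dx),
\]
which is infinite by \eqref{e.scales}.
\end{proof}

\subsection{Adding one loop}

\begin{proof}[Proof of Proposition \ref{p.super}]
Take a Poisson process of pairs $(\ell,t)$, with $\ell\subset\HH$ and $t>0$, of intensity
$\mu\otimes dt$. The loops with mark at most $t$ form a loop-soup $\Gamma_t$ of intensity $t$. For a
collection $\Gamma$ of loops, let $X(\Gamma)$ be the corresponding value of $q(\wt A)^{1/4}$. The marks
are distinct, and $X$ is non-increasing with values in $[0,1]$. So the sum of
$X(\Gamma_t\setminus\{\ell\})-X(\Gamma_t)$ over all points $(\ell,t)$ is at most $1$. By the Mecke
formula,
\begin{equation}\label{e.russo}
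 \int_0^\infty dt\ \E\int_{\ell\subset\HH}
 \bigl(X(\Gamma_t)-X(\Gamma_t\cup\{\ell\})\bigr)\,\mu(d\ell)\le1 .
\end{equation}

Fix $t\ge1$, condition on the loops of $\Gamma_t$ that are joined to $A$, and suppose that $S=\wt A$ is
admissible. By Lemma \ref{l.markov}, the image under $\Phi_S$ of the loops in $H_S$ is a loop-soup
$\Gamma'$ of intensity $t$ in $\HH$. Let $\ell\subset\HH$ be a loop that meets both $S$ and $H_S$. By
Lemma \ref{l.cross}, we may assume that $\ell$ is joined to $A$ in $\Gamma_t\cup\{\ell\}$. Let $B$ be
the closure of $\Phi_S(\ell\cap H_S)$. It stays away from $[-\infty,0]$, and each arc of
$\Phi_S(\ell\cap H_S)$ accumulates on $\partial\HH$, so $B$ is admissible. Form $\wt B$ using $\Gamma'$.

Adding $\ell$ replaces $S$ by an attached set $S'$ that contains $S$ and $\Phi_S^{-1}(\wt B\cap\HH)$. If
$S'$ is admissible, then so is $\wt B$, and $H_{S'}\subset\Phi_S^{-1}(H_{\wt B})$. The normalized map of
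the latter domain is $\Phi_{\wt B}\circ\Phi_S$. So in all cases
\[
 q(S')\le q(S)\,q(\wt B).
\]
Lowering the intensity of $\Gamma'$ from $t$ to $1$ can only increase $q(\wt B)$. We may thus use
\eqref{e.upper} with $c=1$, $\kappa=4$ and $h=1/4$, followed by \eqref{e.schramm}, to get
\[
 \E\bigl[q(\wt B)^{1/4}\bigr]\le\P(\mathrm{SLE}_4\cap B=\emptyset)\le1-\max_\ell u_S .
\]
The conditional expectation of $X(\Gamma_t)-X(\Gamma_t\cup\{\ell\})$ is therefore at least
$q(S)^{1/4}\max_\ell u_S$. This bound is trivially true as well if $\ell$ meets $S$ but not $H_S$. By
Lemma \ref{l.diverge}, its integral over the loops that meet $S$ is infinite.

The integrand in \eqref{e.russo} is thus infinite at every $t\ge1$ for which $\P(X(\Gamma_t)>0)>0$. So
$X(\Gamma_t)=0$ almost surely for almost every $t\ge1$, and by monotonicity for every $t>1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.axioms}]
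The case $c\le1$ is Proposition \ref{p.axioms}. Let $c>1$, and let $N$ and $N'$ be disjoint open discs
in $\U$. Choose a Jordan domain $T\subset\U$ whose boundary meets both. Then choose a conformal map
$\psi:\HH\to T$ and a half-disc $A$ as above such that $\psi([-\infty,0])\subset N'$ and
$\psi(A)\subset N$. Proposition \ref{p.super}, applied to the loop-soup in $T$, shows that almost surely
some chain meets both $N$ and $N'$. This holds simultaneously for all pairs of disjoint rational discs.

For any two disjoint loops of $\Gamma$, nested or not, there are rational discs $N$ and $N'$ that are
separated from each other by each of the two loops. A chain that meets $N$ and $N'$ meets both loops. So
all the loops of $\Gamma$ belong to one cluster.
\end{proof}

\end{document}
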